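\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\ds}{\mathsf{d}^{\ast}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Half-factorial sets in groups of arbitrary rank]{On the size of half-factorial sets in finite abelian groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of Narkiewicz asks for the maximal cardinality $\mu(G)$ of a half-factorial subset of a finite abelian group $G$. This constant governs the number of algebraic integers all of whose factorizations have the same length. We solve the problem on the logarithmic scale: we determine $\log\mu(G)$ up to an absolute constant factor for every finite abelian group. For $p$-groups we identify the main term, and we obtain an asymptotic formula for $\log\mu(C_{p^k}^r)$ that is uniform in $p$, $k$ and $r\ge2$. We also prove that, for every fixed exponent, $\mu(G)$ grows linearly with the rank.
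\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a combinatorial constant that measures how often uniqueness of the length of factorizations survives the failure of unique factorization. A commutative cancellative monoid is \emph{half-factorial} if every non-unit is a product of irreducible elements and the number of factors depends on the element only. Carlitz \cite{Ca} showed that the ring of integers of a number field has this property precisely when the class number is at most two. For a Dedekind domain or a Krull monoid, the answer depends on the set of classes that contain prime divisors. The subsets of the class group that lead to a half-factorial monoid are themselves called half-factorial. Their study began with Skula \cite{Sk}, \'Sliwa \cite{Sl} and Zaks \cite{Za}.

Let $\mu(G)$ be the maximal cardinality of a half-factorial subset of a finite abelian group $G$. In a number field with class group $G$, the number of non-associated integers of norm at most $x$ with a single length of factorization is, up to a power of $\log\log x$, of order
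\[
x(\log x)^{-1+\mu(G)/|G|}
\]
(see \cite{Sl} and \cite[Section 9.4]{GH}). The problem of evaluating $\mu(G)$ goes back to Narkiewicz \cite{Na}, and a survey is given in \cite{Sc}. No exact formula is known even for cyclic groups, and outside a few families the approximate size of $\mu(G)$ has remained unclear as well. Two basic questions are the following.

\begin{itemize}
\item How large is $\mu(G)$ for an arbitrary finite abelian group, and which features of the group are responsible for its size?
\item How does $\mu(G)$ grow when the exponent is fixed and the rank tends to infinity?
\end{itemize}

We answer the first question up to a fixed power for all groups, and more precisely for $p$-groups. We answer the second one for every exponent. The exact value of $\mu(G)$ is not determined here.

\section{Overview of results and methods}

Throughout, $G$ is a non-trivial finite abelian group, and we write
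\[
G=G'\oplus C_n,\qquad G'=C_{n_1}\oplus\dots\oplus C_{n_{r-1}},\qquad 1<n_1\mid\dots\mid n_{r-1}\mid n .
\]
So $n$ is the exponent and $r$ is the rank of $G$. We denote by $\tau(m)$ the number of divisors of $m$, and by $\Omega(m)$ its number of prime factors counted with multiplicity.

Let us first describe the closest earlier work. For cyclic groups, Plagne and Schmid \cite{PS1} found the order of magnitude: with an absolute constant $c_0>0$,
\begin{equation}\label{eq_cyclic}
c_0\,\tau(n)\le\mu(C_n)\le\tau(n).
\end{equation}
For a prime $p$, the value of $\mu(C_p^r)$ is $1+rp/2$ for even $r$, by Geroldinger and Kaczorowski \cite{GK}, and $2+(r-1)p/2$ for odd $r$, by Plagne and Schmid \cite{PS2}. Gao and Geroldinger \cite{GG} bounded the half-factorial sets that generate $C_{p^k}^r$, and showed that the largest half-factorial sets need not be generating. Some further special groups are discussed in \cite{Sc}. For arbitrary $G$, the available upper bound comes from the larger class of weakly half-factorial sets, investigated by Radziejewski and Schmid \cite{RS}. That bound is at least $|G'|$, and hence exponential in the rank.

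Our results are expressed in terms of one explicit quantity. If a finite abelian group $K$ has invariant factors $q_1\mid\dots\mid q_s$, let $\ds(K)=\sum_i(q_i-1)$. For a finite abelian group $H$ and a positive integer $D$ we set
\[
h_D(H)=\max\{|K|\colon K\le H,\ \ds(K)<D\},
\qquad\text{and}\qquad h(G)=h_n(G').
\]

\begin{theorem}\label{thm_general}
There is an absolute constant $c>0$ such that every finite abelian group $G$ of exponent $n\ge2$ and rank $r$ satisfies
\[
\bigl(r\,\tau(n)\,h(G)\bigr)^{c}\le\mu(G)\le r\,\tau(n)^3\,h(G)^5 .
\]
In particular, $\log\mu(G)\asymp\log r+\log\tau(n)+\log h(G)$ with absolute implied constants.
\end{theorem}

For $p$-groups the correct power of $h(G)$ is the first. Let $t(H)$ be the number of isomorphism types of subgroups of $H$.

\begin{theorem}\label{thm_p}
Let $p$ be a prime and let $G$ be an abelian group of order $p^{\ell}>1$. Then
\[
h(G)<\mu(G)\le4\,t(G)\,h(G).
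\]
Moreover, with an absolute implied constant,
\[
\log\mu(G)=\log h(G)+O\Bigl(\sqrt{\log h(G)}+\log(2\ell)\Bigr).
\]
\end{theorem}

The term $\log(2\ell)$ cannot be omitted, as the groups $C_p^r$ show. For homocyclic groups we can account for the contribution of the rank as well.

\begin{theorem}\label{thm_rank}
Let $n\ge2$, let $p$ be the least prime divisor of $n$, and let $L=(n-1)/(p-1)$.
\begin{enumerate}
\item Every $G$ of exponent $n$ satisfies $\mu(G)\le\tau(n)\,\Omega(|G|)\,p^{L}$. The quotient $\mu(C_n^r)/r$ has a finite positive limit as $r\to\infty$.
\item If $n=p^k$, then
\[
\left\lfloor\frac{r}{L+1}\right\rfloor p^L\le\mu(C_n^r)\le k(k+1)\,r\,p^L .
\]
\item If $n=p^k$, $r\ge2$ and $h=h(C_n^r)$, then, with an absolute implied constant,
\[
\log\mu(C_n^r)=\log(rh)+O\bigl(\sqrt{\log h}\bigr).
\]
\end{enumerate}
\end{theorem}

All our upper bounds come from the following technical result. It says that a subset of an abelian group is small if it supports no long minimal zero-sum sequence.

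\begin{theorem}\label{thm_key}
Let $H$ be a finite abelian group, let $Y\subset H$, and let $D$ be a positive integer such that every minimal zero-sum sequence over $Y$ has length at most $D$.
\begin{enumerate}
\item If $p$ is a prime and $|H|$ has no prime divisor less than $p$, then
\[|Y|\le1+\Omega(|H|)\,p^{(D-1)/(p-1)}.\]
\item If $T\ge2$ and $H$ has $E$ elements of order less than $T$, then
\[|Y|\le E\bigl(1+\Omega(|H|)\,T^{2D/T}\bigr).\]
\item If $H$ is a $p$-group, then $|Y|\le4\,t(H)\,h_D(H)$.
\end{enumerate}
\end{theorem}

This is an analogue of the theorem of Erd\H{o}s and Gallai \cite{EG} on graphs without long cycles. For elementary $2$-groups it concerns binary matroids without long circuits, and in that case some bound linear in the rank follows from the work of Geelen and Whittle \cite{GW}. The idea of contracting one element at a time is borrowed from that setting. We repeatedly factor out an element of $Y$ lying in a most populated coset. A coset can only become heavily populated through a long history of mergers, and by Kneser's theorem each merger lets us lengthen a minimal zero-sum sequence.

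The paper is arranged as follows. Section \ref{sec_prel} fixes notation, and Section \ref{sec_aux} relates half-factorial sets to zero-sum problems in $G'$. Theorem \ref{thm_key} is proved in Section \ref{sec_key}. Section \ref{sec_cosets} constructs large half-factorial sets in arbitrary groups; it is needed only for the lower bound in Theorem \ref{thm_general}. The main results are deduced in Section \ref{sec_main}, and Section \ref{sec_nt} records arithmetic consequences.

\section{Preliminaries}\label{sec_prel}

Our general reference is \cite{GH}.

\subsection{Generalities}
Logarithms are natural, and $[a,b]$ denotes an interval of integers. For an abelian group $H$ we put $H[d]=\{g\in H\colon dg=0\}$. For $A\subset H$, we write $mA$ for the sumset of $m$ copies of $A$.

We use three standard facts on finite abelian groups. Every quotient of $H$ embeds in $H$. An element whose order is the exponent generates a direct summand. Finally, by comparison of invariant factors,
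\begin{equation}\label{eq_embed}
\text{if $dH=0$ and $C_d\oplus H$ embeds in $G$, then $H$ embeds in $G'$.}
\end{equation}

Kneser's theorem (see \cite[Chapter 5]{GH}) gives $|mA|\ge m|A+K|-(m-1)|K|$, where $A$ is finite and non-empty and $K$ is the stabilizer of $mA$.

\subsection{Zero-sum sequences}
A \emph{sequence} over $Y\subset H$ is a finite multiset $S=g_1\cdots g_l$ of elements of $Y$, written multiplicatively. It has length $|S|=l$, sum $\sigma(S)=\sum g_i$ and \emph{cross number} $\sum1/\ord g_i$. It is a minimal zero-sum sequence, or an \emph{atom}, if it is non-empty, has sum $0$, and has no proper non-empty subsequence with sum $0$. We say that $S$ is an \emph{atom modulo} a subgroup $K$ if its image in $H/K$ is an atom.

Let $\Do(Y)$ be the maximal length of an atom over $Y$. Every sequence of length $\Do(H)$ over $H$ has a non-empty zero-sum subsequence. For $p$-groups, Olson \cite{Ol} proved that
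\begin{equation}\label{eq_olson}
\Do(H)=\ds(H)+1 .
\end{equation}
For any $H$ of exponent $d$ one has the bound of van Emde Boas and Kruyswijk (see \cite[Theorem 1.1]{AGP})
\begin{equation}\label{eq_ebk}
\Do(H)\le d\bigl(1+\log(|H|/d)\bigr).
\end{equation}

\subsection{Half-factorial sets}
A set $G_0\subset G$ is \emph{half-factorial} if the monoid of zero-sum sequences over $G_0$ is half-factorial. By \cite{Sk,Sl,Za} (see \cite[Proposition 6.7.3]{GH}), this holds if and only if every atom over $G_0$ has cross number $1$.

Adjoining $0$ preserves this property. So does forming the union of half-factorial subsets of $G_1$ and $G_2$ inside $G_1\oplus G_2$, since an atom over the union lies in one summand. Thus
\begin{equation}\label{eq_super}
\mu(G_1\oplus G_2)-1\ge(\mu(G_1)-1)+(\mu(G_2)-1),
\end{equation}
and in particular $\mu(G)\ge r+1$.

\section{Some auxiliary results}\label{sec_aux}

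We treat the elements of a half-factorial set one order at a time.

\begin{lemma}\label{lem_layer}
Let $X\subset G$ be a half-factorial set all of whose elements have order $d$. Let $e\in X$, $Y=X-e$ and $H=\langle Y\rangle$. Then $\langle X\rangle=\langle e\rangle\oplus H$, the group $H$ embeds in $G'$, and $\Do(Y)\le d$.
\end{lemma}

\begin{proof}
Every atom over $X$ has length $d$. Hence a relation $\sum_{x\in X}a_xx=0$ with integer coefficients implies $d\mid\sum a_x$, because the coefficients can be made non-negative by adding multiples of $d$. So there is a homomorphism $\langle X\rangle\to\Z/d\Z$ sending every $x\in X$ to $1$. It is injective on $\langle e\rangle$ and vanishes on $H$. This gives the direct sum, and $H$ embeds in $G'$ by \eqref{eq_embed}.

Let $y_1\cdots y_l$ be an atom over $Y$, and choose $j\in[0,d-1]$ with $d\mid l+j$. The sequence $e^j(e+y_1)\cdots(e+y_l)$ has sum $0$. Projecting to $H$, we see that a zero-sum subsequence uses none or all of the last $l$ terms. It then uses none or all, respectively, of the first $j$ terms. So the sequence is an atom, and $l\le l+j=d$.
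\end{proof}

In the other direction we use full cosets, a classical source of half-factorial sets (compare \cite{GK,GG}).

\begin{definition}
A finite abelian group $H$ is \emph{$n$-admissible} if $nH=0$ and every sequence of length $2n$ over $H$ has a zero-sum subsequence of length $n$.
\end{definition}

\begin{lemma}\label{lem_coset}
Let $H\le G'$. Suppose that $H$ is $n$-admissible, or that $G$ is a $p$-group and $\ds(H)<n$. Then $\mu(G)>|H|$.
\end{lemma}

\begin{proof}
Let $e$ generate the summand $C_n$. All elements of $e+H$ have order $n$, and the length of an atom over $e+H$ is a multiple of $n$. This length is less than $2n$. In the first case this follows from the definition. In the second it follows from \eqref{eq_olson}, which gives $\Do(C_n\oplus H)=n+\ds(H)$. Hence $(e+H)\cup\{0\}$ is half-factorial.
\end{proof}

The next two lemmas describe how atoms are lifted from a quotient and how much length is gained.

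\begin{lemma}\label{lem_lift}
Let $K\le H$, and let $y\in H$ have order $o$ modulo $K$. Let $S$ be an atom modulo $K+\langle y\rangle$, and let $j\in[0,o-1]$ satisfy $\sigma(S)+jy\in K$. Then $Sy^j$ is an atom modulo $K$.

Consequently, if $K\subset K'$ and $K'$ is generated by elements of $Y$, then every sequence over $Y$ that is an atom modulo $K'$ is a subsequence of a sequence over $Y$ that is an atom modulo $K$.
\end{lemma}

\begin{proof}
Suppose that $S'y^{j'}$ has its sum in $K$, where $S'$ is a subsequence of $S$ and $j'\le j$. Then $\sigma(S')\in K+\langle y\rangle$, so $S'$ is empty or equal to $S$. Accordingly $j'=0$ or $j'=j$. For the second assertion, adjoin the generators of $K'$ to $K$ one at a time and apply the first assertion in the reverse order.
\end{proof}

\begin{lemma}\label{lem_gain}
Let $A\subset\Z/o\Z$ have $f\ge2$ elements, and let $m\ge1$. Represent the elements of a translate of $mA$ by integers in $[0,o-1]$, and let $m'$ be the largest of them. Then at least one of the following holds:
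\begin{enumerate}
\item[(a)] $m'\ge o-o/o'\ge o'-1$ for some divisor $o'\ge f$ of $o$,
\item[(b)] $m'+1\ge(m+1)f/2$.
\end{enumerate}
In particular, if $o$ has no prime divisor less than the prime $p$, then
\begin{equation}\label{eq_gain}
m'\ge f-1\qquad\text{and}\qquad m'\ge\min\{m,(1-1/p)o\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the stabilizer of $mA$, and suppose that $A$ meets $a$ cosets of $K$. If $a=1$, then $mA$ is a coset of $K$, and (a) holds with $o'=|K|$. If $a\ge2$, then Kneser's theorem gives
\[
m'+1\ge|mA|\ge\bigl(m(a-1)+1\bigr)|K|\ge\frac{m+1}{2}\,a|K|\ge\frac{m+1}{2}\,f .
\]
Either alternative implies \eqref{eq_gain}.
\end{proof}

\section{Sets without long minimal zero-sum sequences}\label{sec_key}

In this section we prove Theorem \ref{thm_key}. We fix $H$, $Y$ and $D$ as in that theorem. The following structure records a history of mergers of cosets.

\begin{definition}
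A \emph{chain} consists of elements $y_0,\dots,y_u\in Y$ and subgroups $K_0,\dots,K_u$, each generated by a subset of $Y$, with the following properties, where $K_i^+=K_i+\langle y_i\rangle$.
\begin{enumerate}
\item The index $o_i=|K_i^+/K_i|$ is at least $2$ for all $i\in[0,u]$.
\item For $i\in[1,u]$ we have $K_i^+\subset K_{i-1}$, and the number $f_i$ of cosets of $K_i$ that meet $Y\cap(y_{i-1}+K_i^+)$ is at least $2$.
\end{enumerate}
We call $o_0,\dots,o_u$ the \emph{orders} and $o_0f_1\cdots f_u$ the \emph{size} of the chain.
\end{definition}

We first show that a chain produces a long atom.

\begin{lemma}\label{lem_chain}
For every chain there are positive integers $m_0,\dots,m_u$ with
\[
m_0=o_0\qquad\text{and}\qquad m_0+\dots+m_u\le D
\]
such that, for each $i\in[1,u]$, we have $m_i<o_i$ and the conclusions of Lemma \ref{lem_gain} hold for $(o,f,m,m')=(o_i,f_i,m_{i-1},m_i)$.
\end{lemma}

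\begin{proof}
Together with the $m_i$ we construct sequences $S_i$ over $Y$ such that $S_i$ is an atom modulo $K_i$, contains $y_i^{m_i}$, and has length at least $m_0+\dots+m_i$. We begin with $S_0=y_0^{o_0}$.

Suppose that $S_{i-1}$ is given. By Lemma \ref{lem_lift} it extends to a sequence $S$ over $Y$ that is an atom modulo $K_i^+$. We may replace $m_{i-1}$ copies of $y_{i-1}$ in $S$ by arbitrary elements of $Y\cap(y_{i-1}+K_i^+)$ without changing the image of $S$ modulo $K_i^+$.

Identify $K_i^+/K_i$ with $\Z/o_i\Z$ by sending $-y_i$ to $1$. Let $A$ be the image of $(Y-y_{i-1})\cap K_i^+$, so that $|A|=f_i$. The sums of the modified sequences run through a translate of $m_{i-1}A$. Choose a modified sequence $S'$ whose sum has the largest representative $m_i\in[0,o_i-1]$. Lemma \ref{lem_gain} applies to $m_i$, and in particular $m_i\ge1$. By Lemma \ref{lem_lift}, the sequence $S_i=S'y_i^{m_i}$ has the required properties.

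Finally, $S_u$ extends to an atom over $Y$, so $|S_u|\le D$.
\end{proof}

Next we show that greedy contraction produces chains of large size.

\begin{lemma}\label{lem_greedy}
Let $Y\supset Z_0\supset\dots\supset Z_v$, let $x_j\in Z_j$ for $j\in[0,v]$, and let $U_j=\langle x_0,\dots,x_{j-1}\rangle$ for $j\in[0,v+1]$. Suppose that, for each $j\in[0,v]$, we have $x_j\notin U_j$ and no coset of $U_j$ contains more elements of $Z_j$ than $x_j+U_j$ does.

Then there is a chain, consisting of pairs $(x_j,U_j)$ with strictly decreasing indices $j$, whose size is at least the number of elements of $Z_v$ in any one coset of $U_{v+1}$.
\end{lemma}

\begin{proof}
Let $W_j=Z_j\cap(x_j+U_j)$. Start with $j_0=v$. Suppose that $j=j_{i-1}$ has been defined. If $|W_j|=1$, we stop. Otherwise let $j_i<j$ be the largest index such that $W_j$ is not contained in one coset of $U_{j_i}$; it exists because $U_0=\{0\}$.

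Then $W_j\subset x_j+U_{j_i+1}$. So the number $f_i$ of cosets of $U_{j_i}$ meeting $Y\cap(x_j+U_{j_i+1})$ is at least $2$. Since $W_j\subset Z_{j_i}$, each of these cosets contains at most $|W_{j_i}|$ elements of $W_j$. Hence
\[
|W_{j_{i-1}}|\le f_i\,|W_{j_i}| .
\]
The pairs $(y_i,K_i)=(x_{j_i},U_{j_i})$ therefore form a chain of size at least $o_0|W_v|$. A coset of $U_{v+1}$ consists of $o_0$ cosets of $U_v$, each containing at most $|W_v|$ elements of $Z_v$.
\end{proof}

For $p$-groups, the size of a chain can be compared with the order of a subgroup at the cost of a constant factor only.

\begin{lemma}\label{lem_round}
Let $H$ be a $p$-group. Consider a chain such that $o_0\le\dots\le o_u$ and $C_{o_0}\oplus\dots\oplus C_{o_u}$ embeds in $H$. Its size is at most $4h_D(H)$.
\end{lemma}

\begin{proof}
Take $m_0,\dots,m_u$ from Lemma \ref{lem_chain}. By \eqref{eq_gain} and induction, $m_i\ge p-1$ for all $i$. As the orders are non-decreasing, \eqref{eq_gain} also gives
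\begin{equation}\label{eq_persist}
m_j\ge\min\{m_i,(1-1/p)o_i\}\qquad\text{for }j\ge i.
\end{equation}
Put $b_0=o_0$, and for $i\ge1$ let $b_i$ be the largest power of $p$ not exceeding $m_i+1$. Then $p\le b_i\le o_i$ and $\sum(b_i-1)\le D-1$. Hence $b_0\cdots b_u\le h_D(H)$.

Call $i\ge1$ \emph{exceptional} if $f_i>b_i$. It suffices to show that $f_i<2b_i$ for such $i$, and that there are at most two of them.

Let $i$ be exceptional. Alternative (a) of Lemma \ref{lem_gain} would give $b_i\ge o'\ge f_i$. So (b) holds, and
\begin{equation}\label{eq_exc}
pb_i>m_i+1\ge(m_{i-1}+1)f_i/2 .
\end{equation}
Since $m_{i-1}+1\ge p$, we get $f_i<2b_i$. Since $f_i>b_i$, we get
\begin{equation}\label{eq_small}
m_{i-1}\le2p-2 .
\end{equation}
Moreover $o_i\ge f_i\ge p+1$, so $o_i\ge p^2$.

Suppose that $p$ is odd. Then \eqref{eq_exc} gives $m_i\ge2p-1$, and by \eqref{eq_persist} we have $m_j\ge2p-1$ for all $j\ge i$. By \eqref{eq_small}, no later index is exceptional.

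Suppose that $p=2$. Then $m_i\ge2$, and $m_j\ge2$ for all $j\ge i$ by \eqref{eq_persist}. Let $j>i$ be exceptional, too. Then \eqref{eq_exc} gives $m_j+1\ge9/2$. So $m_j\ge4$ and $b_j\ge4$, whence $f_j\ge5$ and $o_j\ge8$. By \eqref{eq_persist} and \eqref{eq_small}, no index after $j$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_key}]
We prove (i) and (ii) together, taking $T=2$, and hence $E=1$, for (i). Start with $U_0=\{0\}$. Given $U_j$, let $Z_j$ be the set of elements of $Y$ whose order modulo $U_j$ is at least $T$. If $Z_j$ is empty, we stop. Otherwise choose $x_j\in Z_j$ in a coset of $U_j$ containing as many elements of $Z_j$ as possible, and put $U_{j+1}=U_j+\langle x_j\rangle$. At most $\Omega(|H|)$ elements are chosen.

Let $M$ be an upper bound for the size of chains all of whose orders are at least $T$. The set $Z_j\setminus Z_{j+1}$ lies in those cosets of $U_{j+1}$ that have order less than $T$. There are at most $E$ of them, since $H/U_{j+1}$ embeds in $H$. By Lemma \ref{lem_greedy} we get $|Z_j\setminus Z_{j+1}|\le EM$. Also $|Y\setminus Z_0|\le E$. Thus
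\[
|Y|\le E\bigl(1+\Omega(|H|)M\bigr).
\]

By Lemma \ref{lem_chain} and \eqref{eq_gain}, a chain has size at most $m_0\prod_{i\ge1}(m_i+1)$, where $\sum m_i\le D$. The function $(1+x)^{1/x}$ is decreasing for $x>0$. In the situation of (i), each of $m_0-1,m_1,\dots,m_u$ is at least $p-1$ by \eqref{eq_gain}. So we may take $M=p^{(D-1)/(p-1)}$. In the situation of (ii), \eqref{eq_gain} with $p=2$ shows that every $m_i$ is at least $T/2$. So the size is at most $(1+T/2)^{2D/T}$, and we may take $M=T^{2D/T}$.

\smallskip
For (iii) we contract only among elements of equal order. We define sets $Z(q_0,\dots,q_j)$, indexed by tuples of powers of $p$ greater than $1$, and we choose an element in each non-empty one. Let $Z(q_0)$ be the set of elements of $Y$ of order $q_0$.

Suppose that $Z_j=Z(q_0,\dots,q_j)$ is non-empty. Let $x_0,\dots,x_{j-1}$ be the elements chosen for the proper initial segments of the tuple, and let $U_j$ be the subgroup they generate. Choose $x_j\in Z_j$ in a coset of $U_j$ containing as many elements of $Z_j$ as possible, and put $U_{j+1}=U_j+\langle x_j\rangle$. For $q>1$, let $Z(q_0,\dots,q_j,q)$ be the set of elements of $Z_j$ of order $q$ modulo $U_{j+1}$. We say that the remaining elements, those of $Z_j\cap U_{j+1}$, have \emph{type} $(q_0,\dots,q_j)$.

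The subgroups grow strictly, so every non-zero element of $Y$ receives a type. Let $(q_0,\dots,q_v)$ be a type that occurs, and define $Z_j$, $x_j$, $U_j$ by its initial segments. Clearly $q_0\ge\dots\ge q_v$. The subgroup $Q_j$ of $H/U_j$ generated by $Z_j$ has exponent $q_j$, which is the order of the image $\overline{x_j}$ of $x_j$. So
\[
Q_j\cong C_{q_j}\oplus Q_j/\langle\overline{x_j}\rangle,
\]
and for $j<v$ the group $Q_{j+1}$ is a subgroup of $Q_j/\langle\overline{x_j}\rangle$. By induction, $C_{q_0}\oplus\dots\oplus C_{q_v}$ embeds in $H$. Hence at most $t(H)-1$ types occur.

The chain provided by Lemma \ref{lem_greedy} satisfies the hypotheses of Lemma \ref{lem_round}. So at most $4h_D(H)$ elements have any given type, and
\[
|Y|\le1+4(t(H)-1)h_D(H)\le4\,t(H)\,h_D(H).\qedhere
\]
\end{proof}

\section{Half-factorial cosets in arbitrary groups}\label{sec_cosets}

Formula \eqref{eq_olson} fails for general groups, so the lower bound needs a different argument. Our aim is the following result, in which the exponent has not been optimized.

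\begin{proposition}\label{prop_adm}
The group $G'$ has an $n$-admissible subgroup of order at least $h(G)^{1/620}$.
\end{proposition}

We rely on four known theorems.
\begin{itemize}
\item \emph{Tur\'an's lemma} (see \cite{Nz}). If a complex polynomial $F$ has $a$ non-zero coefficients and $I$ is a closed half of the unit circle, then $|F(1)|\le28^{a-1}\max_I|F|$.
\item \emph{Lev's theorem} \cite{Le}. Let $A_1,\dots,A_k\subset[0,l]$ have at least $a\ge3$ elements each, none of them being contained in an arithmetic progression of difference greater than $1$. If $k\ge2\lceil(l-1)/(a-2)\rceil$, then $A_1+\dots+A_k$ contains $k(a-1)$ consecutive integers.
\item \emph{Edmonds' base packing theorem} \cite{Ed}. A matroid on a set $S$ with rank function $\rho$ has $m$ disjoint bases if $|S\setminus S'|\ge m(\rho(S)-\rho(S'))$ for all $S'\subset S$.
\item \emph{The additive basis theorem}, proved recently by Keevash \cite{Ke} and, independently, by Zhou. Every element of $\F_p^s$ is the sum of a submultiset of the multiset union of any $2(p-1)$ bases.
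\end{itemize}

The first two give a criterion for groups of small exponent.

\begin{lemma}\label{lem_small}
Let $H\ne\{0\}$, $dH=0$ and $d\mid n$. If $n\ge20000\,d^4\log|H|$, then $H$ is $n$-admissible.
\end{lemma}

\begin{proof}
Let $D=\Do(H\oplus C_d)$, so that $D\le3d\log|H|$ by \eqref{eq_ebk}. Call a set of terms of a sequence over $H$ \emph{balanced} if its sum is $0$ and its cardinality is divisible by $d$. These are the zero-sum sets after each term $g$ is replaced by $(g,1)\in H\oplus\Z/d\Z$.

A sequence of length $N$ over $H\oplus C_d$ has at least $2^{N-D+1}$ zero-sum sets of terms. We recall the proof of this observation, which goes back to Olson \cite{Ol}. It is trivial for $N<D$. Otherwise take a non-empty zero-sum set $J$ and a term in it. Symmetric difference with $J$ matches the zero-sum sets containing this term with the zero-sum sets avoiding it in the sequence whose terms in $J$ are negated. Induction on $N$ gives the claim.

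Now let $N=54d^2D$ and consider a sequence $g_1\cdots g_N$ over $H$. Let
\[
F(w)=\sum_{J\text{ balanced}}w^{|J|/d},
\]
and let $A\subset[0,54dD]$ be the set of exponents occurring in $F$. Then $0\in A$ and $F(1)\ge2^{N-D}$. By orthogonality of the characters $\chi$ of $H$,
\[
F(w)=\frac1{d|H|}\sum_{\chi}\ \sum_{\zeta^d=w}\ \prod_{i=1}^N\bigl(1+\chi(g_i)\zeta\bigr).
\]
Suppose that $|w|=1$ and $\operatorname{Re}w\le0$. Each $\chi(g_i)\zeta$ is a $d$-th root of $w$, so its argument has absolute value at least $\pi/(2d)$. Hence
\[
|F(w)|\le\Bigl(2\cos\frac{\pi}{4d}\Bigr)^N\le2^Ne^{-N/(4d^2)}\le e^{-12D}F(1).
\]
Tur\'an's lemma gives $|A|\ge2D+1$. Furthermore, for each $g\ge2$ there is a $g$-th root of unity $w$ with $\operatorname{Re}w\le0$. As $F(w)\neq F(1)$, we have $A\not\subset g\Z$.

Consider a sequence of length $2n$. Select $k=108d$ disjoint blocks of $N$ terms; note that $kN=5832d^3D\le n$. By Lev's theorem there is an integer $a\ge0$ such that, for every $j\in[a,a+D]$, the union of the blocks contains a balanced set of cardinality $dj$. In particular $d(a+D)\le n$.

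At least $n$ terms lie outside the blocks. Remove from them, one after another, non-empty balanced sets of cardinality at most $D$. This is possible as long as at most $n-D$ terms have been removed. Stop as soon as the number $P$ of removed terms is at least $n-d(a+D)$. Then $P\le n-da$, so $(n-P)/d\in[a,a+D]$. A balanced set of cardinality $n-P$ from the blocks completes a zero-sum subsequence of length $n$.
\end{proof}

For prime exponent we need a condition that is linear in the prime. The pairing argument below adapts one that Enomoto, Frankl, Ito and Nomura \cite{EFIN} used for binary codes.

\begin{lemma}\label{lem_prime}
Let $p$ be a prime divisor of $n$ and let $s\ge1$. If $s=1$ or $n\ge3(p-1)s$, then $C_p^s$ is $n$-admissible.
\end{lemma}

\begin{proof}
For $s=1$, apply the Erd\H{o}s--Ginzburg--Ziv theorem $n/p$ times. So assume $n\ge3(p-1)s$.

We first claim that any $2u+1$ points, repetitions allowed, that span an affine space of dimension $u$ contain $u$ disjoint pairs with linearly independent differences. Take as many such pairs as possible, let $W$ be the span of their differences, and assume $\dim W<u$. At least three points are unused, and all unused points lie in one coset of $W$. Some point $a$ lies outside this coset, and it belongs to a pair $(a,a')$. Let $\varphi$ be the coordinate function of $a-a'$ in our basis of $W$. Among three unused points there are two, $x$ and $x'$, with $\varphi(x-x')\ne1$, because $1+1\ne1$. Replace $(a,a')$ by $(a,x)$ and $(a',x')$. The new differences span $W+\langle a-x\rangle$, which contradicts maximality and proves the claim.

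Let $S$ be a sequence of length $2n$ over $\F_p^s$, and put $m=2(p-1)$. For an affine subspace $B$, let $S_B$ consist of the terms of $S$ in $B$. Choose $B$ maximizing $|S_B|-m(\dim B+1)$, where the empty subspace has dimension $-1$. Comparison with the whole space shows that $u=\dim B\ge0$ and
\[
|S_B|\ge2n-m(s-u)\ge\max\{n+mu,\ m(2u+1)\}.
\]
Comparison with the subspaces of $B$ shows that $S_B$ spans $B$ and, by Edmonds' theorem, contains $m$ disjoint affine bases of $B$. Enlarge them to disjoint sets of $2u+1$ terms of $S_B$ each. The claim yields $mu$ disjoint pairs whose differences form $m$ bases of the direction space $V$ of $B$.

Take one term from each pair, and $n-mu$ terms of $S_B$ outside the pairs. Since $p\mid n$, the sum of these $n$ terms lies in $V$. By the additive basis theorem, we can make the sum zero by exchanging some of the chosen terms for their partners.
\end{proof}

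\begin{proof}[Proof of Proposition \ref{prop_adm}]
We may assume that $h=h(G)>1$. Let $H\le G'$ satisfy $|H|=h$ and $\ds(H)<n$, and put $R=n/\log h$. Since $\log h\le\ds(H)$, we have $R>1$.

An invariant factor $q\ge16R^2$ of $H$ satisfies $\log q\le\sqrt q\le(q-1)/(2R)$. So these factors together contribute at most $n/(2R)=\frac12\log h$ to $\log|H|$. The other factors give a subgroup $H_0$ of order at least $h^{1/2}$ and of exponent $q_0<16R^2$.

Let $B=(R/20000)^{1/4}$. Write $q_0=d_1\cdots d_u$, where each $d_j\ge2$ is a prime or is at most $B$, and $u$ is minimal. We claim that $u\le62$. If $R<20000^2$, this follows from $2^u<16R^2$. Otherwise $B\ge R^{1/8}$. By minimality, the product of any two factors exceeds $B$. So $R^{\lfloor u/2\rfloor/8}<16R^2<R^3$, and $u\le47$.

Since $|H_0|\le\prod_j|H_0[d_j]|$, some factor $d$ satisfies $|H_0[d]|\ge h^{1/124}$. If $d\le B$, then $H_0[d]$ is $n$-admissible by Lemma \ref{lem_small}. Otherwise $d=p$ is a prime, and $H_0[p]\cong C_p^s$ with $s(p-1)<n$. By Lemma \ref{lem_prime}, a subgroup of rank $\max\{1,\lfloor s/3\rfloor\}\ge s/5$ is $n$-admissible.
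\end{proof}

\section{Proofs of the main results}\label{sec_main}

Fix a half-factorial set $G_0\subset G$ with $|G_0|=\mu(G)$. For $d\mid n$, let $X_d$ be the set of its elements of order $d$. If $X_d$ is non-empty, let $Y_d$ and $H_d$ be as in Lemma \ref{lem_layer}. Then $|X_d|=|Y_d|$, $\Do(Y_d)\le n$, and $H_d$ embeds in $G'$. In particular $1+\Omega(|H_d|)\le\Omega(|G|)$.

Theorem \ref{thm_key}(i), summed over $d$, gives
\begin{equation}\label{eq_linear}
\mu(G)\le\tau(n)\,\Omega(|G|)\,p^{L},\qquad L=\frac{n-1}{p-1},
\end{equation}
where $p$ is the least prime divisor of $n$. We abbreviate $h=h(G)$.

\begin{proof}[Proof of Theorem \ref{thm_general}]
By \eqref{eq_cyclic}, \eqref{eq_super}, Lemma \ref{lem_coset} and Proposition \ref{prop_adm},
\[
\mu(G)\ge\max\{r+1,\ c_0\tau(n),\ h^{1/620}\}.
\]
As $\mu(G)\ge2$, the lower bound follows.

If $\ds(G')<n$, then $|X_d|\le|G'|=h$ for each $d$, and the upper bound is clear. Otherwise let $T\ge2$ be the least divisor of $n$ with $\ds(G'[T])\ge n$. For each smaller divisor $d$ of $n$ we have $|G'[d]|\le h$. So $G'$ has at most $\tau(n)h$ elements of order less than $T$.

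List the invariant factors $q$ of $G'[T]$ in decreasing order, and take the longest initial segment with $\sum(q-1)<n$. This segment is non-empty. The next summand is at most its sum and brings the total to at least $n$, so the sum is at least $n/2$. Since $q\ge T^{(q-1)/(T-1)}$ for $2\le q\le T$, we get $h\ge T^{n/(2T)}$.

Now Theorem \ref{thm_key}(ii) gives $|X_d|\le\tau(n)h\cdot\Omega(|G|)\,h^4$. It remains to sum over $d$ and to use $\Omega(|G|)\le r\tau(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_p}]
The inequality $h<\mu(G)$ follows from Lemma \ref{lem_coset}. By Theorem \ref{thm_key}(iii), we have $|X_d|\le4t(H_d)h$ whenever $X_d$ is non-empty. For $K\le H_d$, the group $C_d\oplus K$ embeds in $G$, and its isomorphism type determines $d$ and the type of $K$. Hence $\sum_dt(H_d)\le t(G)$, and $\mu(G)\le4t(G)h$.

For the last assertion write $n=p^k$ and $h=p^a$. Suppose first that $r>L$. Then $C_p^L$ embeds in $G'$. Since $q\le p^{(q-1)/(p-1)}$ for every power $q$ of $p$, we get
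\begin{equation}\label{eq_large}
h=p^L\qquad(r>L).
\end{equation}
So \eqref{eq_linear} gives $\mu(G)\le\ell(\ell+1)h$, as required.

Suppose now that $r\le L$. Then $\ds(G'[p])<n$, so
\begin{equation}\label{eq_smallrank}
r\le a+1\qquad(r\le L).
\end{equation}
By \eqref{eq_embed} we have $t(G)\le(k+1)t(G')$. Thus it suffices to show that $\log t(G')=O(\sqrt a)$.

If $k\ge2$ and $r\le p^{\lceil k/2\rceil}$, consider $K=G'[p^{\lfloor k/2\rfloor}]$. It satisfies $\ds(K)<n$ and $|K|\ge|G'|^{1/3}$. So $|G'|\le p^{3a}$, and $t(G')$ is at most the number of partitions of integers not exceeding $3a$. This number is $e^{O(\sqrt a)}$.

In the remaining case, $k\le1+2\log_2r$. The type of a subgroup $K\le G'$ is determined by the ranks of $K,pK,\dots,p^{k-1}K$, which lie in $[0,r-1]$. Hence $\log t(G')\le k\log r$, and this is $O(\sqrt a)$ by \eqref{eq_smallrank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
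(i) The bound is \eqref{eq_linear}. By \eqref{eq_super}, the function $r\mapsto\mu(C_n^r)-1$ is superadditive, and it lies between $r$ and a constant multiple of $r$. Fekete's lemma gives the limit.

(ii) The upper bound is a special case of (i). By Lemma \ref{lem_coset} we have $\mu(C_n^{L+1})-1\ge p^L$, and the lower bound follows from \eqref{eq_super}.

(iii) Write $h=p^a$. As $r\ge2$, we have $h\ge n$, so $1\le k\le a$. If $r>L$, then $a=L$ by \eqref{eq_large}, and (ii) gives $\log\mu(C_n^r)=\log(rh)+O(\log(2a))$. If $r\le L$, then $\log r$ and $\log(2kr)$ are $O(\log(2a))$ by \eqref{eq_smallrank}, and the assertion follows from Theorem \ref{thm_p}.
\end{proof}

\section{Arithmetic applications}\label{sec_nt}

A Krull monoid is half-factorial if and only if the set of classes containing prime divisors is half-factorial (see \cite{GH}). Theorem \ref{thm_rank}(i) thus has the following consequence.

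\begin{corollary}
Consider a half-factorial Krull monoid or Dedekind domain with finite class group $G$ of exponent $n\ge2$. The number of classes containing prime divisors is $O_n(\log|G|)$.
\end{corollary}

We return to the counting function from the Introduction. Let $K$ be a number field with class group $G$, where $|G|\ge3$, and let $j\ge1$. The number of non-associated integers of $K$ of norm at most $x$ that have at most $j$ different lengths of factorization is of order
\[
\frac{x}{(\log x)^{1-\delta(G)}}(\log\log x)^{\psi_j(G)},\qquad\delta(G)=\frac{\mu(G)}{|G|},
\]
with a non-negative integer $\psi_j(G)$ (see \cite[Section 9.4]{GH}). Our results describe how $\delta(G)$ changes as the rank grows relative to the exponent.

\begin{corollary}\leavevmode
\begin{enumerate}
\item For groups of a fixed exponent $n$, we have $\delta(G)\asymp_n(\log|G|)/|G|$.
\item Fix a prime $p$ and $0<\alpha<1$. Let $G=C_n^r$, where $n\to\infty$ through powers of $p$ and $r=n^{\alpha+o(1)}$. Then $\delta(G)=|G|^{-\alpha+o(1)}$.
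\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows from $\mu(G)>r$ and Theorem \ref{thm_rank}(i).

For the second part, let $b$ be the largest power of $p$ not exceeding $n/r$. The subgroup $C_b^{r-1}$ of $G'$ and the inequality of arithmetic and geometric means give
\[
\Bigl(\frac{n}{pr}\Bigr)^{r-1}\le h(G)\le\Bigl(1+\frac{n}{r-1}\Bigr)^{r-1}.
\]
So $\log h(G)=(1-\alpha+o(1))\log|G|$, and Theorem \ref{thm_rank}(iii) applies.
\end{proof}

\end{document}
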